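# Compact Kähler contact manifolds via the symplectic cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Liu's theorem that every non-projective compact Kähler contact manifold is a projectivized tangent bundle. Once uniruledness is granted, it needs no cone or contraction theorem, no rational quotient and no characterization of projective space.

## 1. Introduction

A *contact structure* on a connected complex manifold $X$ of dimension $2n+1$ is a surjection $\theta\colon T_X\to L$ onto a line bundle such that $\theta\wedge(d\theta)^n$ is nowhere zero. In particular $-K_X=(n+1)L$. The standard compact examples are the projectivized tangent bundles $\mathbb PT_Y$ and the adjoint varieties of simple Lie algebras.

By [KPSW00] and [Dem02], a projective contact manifold is either some $\mathbb PT_Y$ or a Fano manifold with $b_2=1$; see [Fu26] for recent work on the Fano case. The non-projective Kähler case was settled by Peternell for threefolds and by Liu [Liu26] in all dimensions. This note gives a simpler proof of Liu's result.

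**Theorem 1.1.** *Let $(X,L)$ be a non-projective compact Kähler contact manifold. Then $(X,L)\cong(\mathbb PT_Y,\mathcal O_{\mathbb PT_Y}(1))$ for some compact Kähler manifold $Y$. The isomorphism can be chosen to carry the given contact structure to the standard one.*

Liu's proof starts from the uniruledness of $X$. It then uses the Kähler cone theorem, Fujiki's Moishezon theorem for Douady spaces, the MRC quotient, results on ample subsheaves of tangent bundles [Ara06, ADK08], a projectivity criterion for morphisms, Kebekus's characterization of $\mathbb P^n$ and Fujita's criteria for projective bundles. The contraction theorem of Hacon and Xie [HX26] now also makes the original strategy of [KPSW00] available, but it rests on the Kähler minimal model program.

We keep only the first step, uniruledness. We lift maps $\mathbb P^{k-1}\to X$ to homogeneous maps from $\mathbb C^k\setminus0$ to the symplectic cone of $X$, and make three observations.

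- If such maps are compact modulo reparametrization for $k=2$, then they are so for every $k$, by linear algebra. Degenerate fibers therefore never have to be studied.
- On a family of such maps the Liouville form is linear in $z\in\mathbb C^k$. This formula shows that lines fill an open set, makes the family of $\mathbb P^n$'s finite over $X$, and identifies $X$ with $\mathbb PT_Y$.
- A holomorphic two-form singles out a line through a general point. Flowing towards that line shows that all lines through the point form a single $\mathbb P^n$.

Several steps have precedents. The symplectic cone is classical [LeB95, Bea98], and Corollary 2.2 is a form of Mori's bend-and-break. Lemmas 3.2(2) and 3.3 adapt [Keb01, §§3–4] and [KPSW00, Propositions 2.8 and 2.9]. Proposition 3.6 is a contact counterpart of [Ara06, Proposition 4.1] and [ADK08, Proposition 2.7], and reflects the fact that degenerate Legendrian varieties are cones [Buc08]. Proposition 2.1 plays the role of the results of [HN13] on degenerations of projective spaces. The conclusion through a finite bimeromorphic evaluation map follows [KPSW00, Theorem 2.12] and [Liu26, §4].

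Besides textbook complex analytic geometry, we use the following results.

- **(A)** A compact Kähler manifold with no non-zero holomorphic two-form is projective [Kod54].
- **(B)** The canonical bundle of a compact Kähler contact manifold is not pseudoeffective [Dem02, Corollary 2]. A compact Kähler manifold whose canonical bundle is not pseudoeffective is uniruled [Ou25, Theorem 1.1].
- **(C)** For a compact complex manifold $X$, the set $\operatorname{Hom}(\mathbb P^r,X)$ is a complex space with the compact-open topology [Dou66]. At a point $f$, the space $\operatorname{Hom}(\mathbb P^1,X)$ has dimension at least $\chi(f^*T_X)$. If $H^1(f^*T_X)=0$, it is smooth there with tangent space $H^0(f^*T_X)$ ([Nam72], applied to graphs).
- **(D)** Let $X$ be compact Kähler, and suppose that $\beta\in H_2(X,\mathbb R)$ is not a sum of two or more classes of non-constant holomorphic maps $\mathbb P^1\to X$. Then every sequence of holomorphic maps $\mathbb P^1\to X$ of class $\beta$ has a subsequence converging uniformly after reparametrization. This is Gromov's compactness theorem [MS12, Theorem 5.3.1].

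Complex spaces are given their reduced structure, $\mathbb PE$ is the space of hyperplanes in $E$, and $e_1,\dots,e_k$ is the standard basis of $\mathbb C^k$. From now on $X$ is as in Theorem 1.1, so $n\geq1$.

## 2. Compactness and bend-and-break

Let $\pi\colon M\to X$ be the complement of the zero section in $L^*$, and let $E$ be its Euler vector field. The contact form defines a one-form $\lambda$ on $M$ by $\lambda_m=m\circ\theta\circ d\pi$. It has weight one and satisfies $\lambda(E)=0$. The contact condition says that $\omega=d\lambda$ is symplectic. Note that $\dim M=2n+2$.

Fix a Kähler form $\kappa$ on $X$. By (B), $X$ carries a free rational curve, and $L=-K_X/(n+1)$ has positive degree on it. Curves of bounded $\kappa$-area have bounded, hence finitely many, classes in $H_2(X,\mathbb R)$. So among the classes of holomorphic maps $\mathbb P^1\to X$ of positive $L$-degree we may choose one, $\beta$, of least area. It satisfies the hypothesis of (D), since in any decomposition some summand would have positive $L$-degree and smaller area. Put $d=L\cdot\beta$.

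For $k\geq2$, let $\mathcal H_k$ be the set of holomorphic maps
$$g\colon\mathbb C^k\setminus0\longrightarrow M,\qquad g(tz)=t^dg(z),$$
such that the induced map $\bar g\colon\mathbb P^{k-1}\to X$ sends the class of a line to $\beta$. Giving $g$ amounts to giving $\bar g$ and an isomorphism $\bar g^*L\cong\mathcal O(d)$. Thus $\mathcal H_k$ is a $\mathbb C^*$-bundle over an open and closed subset of $\operatorname{Hom}(\mathbb P^{k-1},X)$, and its topology is that of locally uniform convergence. The group $GL_k$ acts on it by composition.

We write $\mathcal V=\mathcal H_2$, $\operatorname{ev}_i(f)=f(e_i)$ and $\mathcal V_m=\operatorname{ev}_1^{-1}(m)$. By (C),
$$\dim_f\mathcal V\geq1+(2n+1)+d(n+1)=(d+2)(n+1)\quad\text{for all }f\in\mathcal V.\tag{2.1}$$

**Proposition 2.1.** *The action of $GL_k$ on $\mathcal H_k$ is proper, and some compact subset of $\mathcal H_k$ meets every orbit.*

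*Proof.* Fix a Hermitian metric on $L^*$ and set $\rho_g(z)=\|g(z)\|^{1/d}$ and $\rho_g(0)=0$. Then $\rho_g(tz)=|t|\rho_g(z)$. Consider the closed sets
$$\mathcal H_k(c)=\{g\in\mathcal H_k:\ c^{-1}|z|\leq\rho_g(z)\leq c|z|\text{ for all }z\}.$$
Every compact subset of $\mathcal H_k$ lies in one of them. If $g$ and $g\circ a$ both lie in $\mathcal H_k(c)$, then $\|a^{\pm1}\|\leq c^2$. Hence the action is proper.

Let $k=2$. By (D), every sequence in $\mathcal H_2$ has a subsequence which converges after composition with elements of $GL_2$. As $\mathcal H_2$ is locally compact and second countable, some compact set $K$ meets every orbit. The bound on $a^{\pm1}$ then shows that each $\mathcal H_2(c)$ is compact. Moreover, if $K\subset\mathcal H_2(c_0)$, then
$$\rho_g(u+v)\leq c_0^2\bigl(\rho_g(u)+\rho_g(v)\bigr)\tag{2.2}$$
for all $g\in K$. This inequality is invariant under $GL_2$, so it holds on $\mathcal H_2$. By restriction to planes it holds on every $\mathcal H_k$.

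Now let $k$ be arbitrary and $g\in\mathcal H_k$. As in Auerbach's lemma, choose $u_1,\dots,u_k$ in the compact set $\{\rho_g=1\}$ with $|\det(u_1,\dots,u_k)|$ maximal. Moving $g$ in its orbit, we may assume that $u_i=e_i$. Then
$$\max_i|z_i|\leq\rho_g(z)\leq c_0^{2k}\sum_i|z_i|.$$
The first inequality follows from maximality, on replacing $e_i$ by $z/\rho_g(z)$. The second follows from (2.2). So for a suitable $c$ the set $\mathcal H_k(c)$ meets every orbit.

It remains to see that $\mathcal H_k(c)$ is compact. The restrictions of its members to isometrically embedded planes $\mathbb C^2\subset\mathbb C^k$ lie in the compact set $\mathcal H_2(c)$. Every tangent vector of $\mathbb C^k\setminus0$ is tangent to such a plane. Hence the members of $\mathcal H_k(c)$ and their first derivatives are uniformly bounded on compact sets, and the Arzelà–Ascoli theorem applies. ∎

We will use the case $k=2$ as follows. Given a sequence $f_j$ in $\mathcal V_m$, we may pass to a subsequence and write
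$$f_j=g_j\circ a_j,\qquad g_j\to g\in\mathcal V,\qquad a_je_1\to u_1\neq0,\qquad g(u_1)=m.\tag{2.3}$$
Here $a_je_1$ stays in a compact subset of $\mathbb C^2\setminus0$ because $\rho_{g_j}(a_je_1)$ is constant. If $a_je_2$ also converges, to a vector independent of $u_1$, then $f_j$ converges in $\mathcal V_m$.

**Corollary 2.2.** *If $\pi(m)\neq\pi(m')$, then only finitely many $f\in\mathcal V$ satisfy $f(e_1)=m$ and $f(e_2)=m'$.*

*Proof.* Apply (2.3) to a sequence of such maps. In the same way we may assume that $a_je_2\to u_2\neq0$, with $g(u_2)=m'$. Since $\pi(m)\neq\pi(m')$, the vectors $u_1,u_2$ are independent. So the maps in question form a compact analytic set. In a chart around $m$, the Taylor coefficients of $f$ at $e_1$ are holomorphic functions on this set, and they separate its points. Hence the set is finite. ∎

## 3. Deformation of lines

By (A) there is a holomorphic two-form $\sigma\neq0$ on $X$. It is closed because $X$ is compact Kähler. We also write $\sigma$ for its pull-back to $M$.

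### 3.1. Families of homogeneous maps

A holomorphic map $s\mapsto g_s$ from a manifold $S$ to $\mathcal H_k$ gives a map
$$F\colon S\times(\mathbb C^k\setminus0)\longrightarrow M,\qquad F(s,z)=g_s(z).$$
By Hartogs' theorem, holomorphic forms pulled back by $F$ extend to $S\times\mathbb C^k$. We write $\partial_i=\partial/\partial z_i$.

**Lemma 3.1.** *For every such family, $F^*\sigma$ is pulled back from $S$. Moreover $d=1$.*

*Proof.* The form $F^*\sigma$ is invariant under scaling of $z$. Its coefficients are therefore homogeneous in $z$, of negative degree for the terms containing some $dz_i$ and of degree zero for the others. This proves the first claim.

Let $S\subset\mathcal V$ be a non-empty connected open set of smooth points on which $\pi f(e_1)\neq\pi f(e_2)$. By Corollary 2.2, the map $(\operatorname{ev}_1,\operatorname{ev}_2)\colon S\to M\times M$ has finite fibers. If $d\geq2$, then $\dim S\geq\dim(M\times M)$ by (2.1), so this map is a local isomorphism at some point. But $\operatorname{ev}_1^*\sigma=\operatorname{ev}_2^*\sigma$ by the first claim. Thus $\operatorname{pr}_1^*\sigma=\operatorname{pr}_2^*\sigma$ on an open subset of $M\times M$, which forces $\sigma=0$, a contradiction. ∎

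We call the elements of $\mathcal V$ *lines*.

**Lemma 3.2.** *Let $F$ be a family as above.*

1. *There are holomorphic one-forms $\alpha_1,\dots,\alpha_k$ on $S$ such that $F^*\lambda=\sum z_i\alpha_i$. Consequently $\iota_{\partial_i}F^*\omega=\alpha_i$.*
2. *If $g_s(e_1)$ is independent of $s$, then $F$ has rank at most $n+1$ everywhere.*

*Proof.* The form $F^*\lambda$ has weight one in $z$, so it equals $\sum z_i\alpha_i+\sum b_i\,dz_i$ for some one-forms $\alpha_i$ and functions $b_i$ on $S$. The identity $\lambda(E)=0$ gives $\sum b_iz_i=0$, so $b_i=0$. Then $F^*\omega=\sum(dz_i\wedge\alpha_i+z_i\,d\alpha_i)$, which proves (1).

In case (2), every $v\in T_sS$ is killed by $dF$ at $(s,e_1)$, so $\alpha_i(v)=F^*\omega(\partial_i,v)=0$. Hence $F^*\omega=0$, and the image of $dF$ is isotropic at every point. ∎

### 3.2. Lines through a general point

Let $A=T_M/\mathbb C^*$. This is a vector bundle on $X$, an extension of $T_X$ by $\mathcal O_X$, with $A_{\pi(m)}=T_mM$. The form $\omega$ gives a non-degenerate pairing $A\otimes A\to L$, and $\sigma$ gives a pairing $A\otimes A\to\mathcal O_X$. A first-order deformation of a line $f$ is a section of $\bar f^*A$.

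**Lemma 3.3.** *There is a set $M^\circ\subset M$ of positive measure such that, for every $m\in M^\circ$, the form $\sigma$ has its maximal rank at $m$, the set $\mathcal V_m$ is non-empty, and every $f\in\mathcal V_m$ satisfies*
$$\bar f^*A\cong\mathcal O(1)^{\oplus(n+1)}\oplus\mathcal O^{\oplus(n+1)}.$$
*At such a line $f$, the space $\mathcal V$ is smooth with tangent space $H^0(\bar f^*A)$, and $\operatorname{ev}_1$ is a submersion.*

*Proof.* Take $S$ as in the proof of Lemma 3.1, and shrink it so that $\operatorname{ev}_1|_S$ has constant rank. On a fiber of $\operatorname{ev}_1|_S$, the map $\operatorname{ev}_2$ has finite fibers by Corollary 2.2, and rank at most $n+1$ by Lemma 3.2(2). So the fibers of $\operatorname{ev}_1|_S$ have dimension at most $n+1$. Since $\dim S\geq3n+3$, the set $\operatorname{ev}_1(S)$ is open in $M$.

Write $\mathcal V$ as a countable union of submanifolds. Let $M^\circ$ consist of the points of $\operatorname{ev}_1(S)$ at which $\sigma$ has maximal rank and which are regular values of $\operatorname{ev}_1$ on each of these submanifolds. It has positive measure by Sard's theorem.

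If $m\in M^\circ$ and $f\in\mathcal V_m$, then $\bar f^*A$ is generated by global sections at $[e_1]$, so it has no summand of negative degree. Since $\bar f^*A\cong\bar f^*A^*\otimes\mathcal O(1)$, its splitting type is as stated. The quotient $\bar f^*T_X$ then has no $H^1$, and the last assertion follows from (C). ∎

For the rest of this section fix $m\in M^\circ$, and write $E$ for the vector $E(m)$. The space $\mathcal V_m$ is a manifold of dimension $n+1$. Define the tangent map
$$\tau\colon\mathcal V_m\longrightarrow T_mM,\qquad\tau(f)=\partial_2f(e_1),$$
and let $\Lambda_f\subset T_mM$ be the image of its differential at $f$.

**Lemma 3.4.** *The map $\tau$ is a proper immersion into $T_mM\setminus\mathbb CE$. Each $\Lambda_f$ is Lagrangian, contains $E$ and $\tau(f)$, and is contained in $\ker\sigma_m$.*

*Proof.* Let $P\cong\mathcal O(1)^{\oplus(n+1)}$ be the positive part of $\bar f^*A$. For degree reasons, $P$ is isotropic for $\omega$ and lies in the kernel of $\sigma$. The tangent space of $\mathcal V_m$ at $f$ consists of the sections $z_2u$ with $u\in H^0(P(-1))$, and $d\tau(z_2u)=u(e_1)$. So $\tau$ is an immersion, and $\Lambda_f$ is the fiber of $P$ at $[e_1]$.

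The differential of $f$ is a generically injective map $\mathcal O(1)^{\oplus2}\to\bar f^*A$. It takes values in $P$ and is thus given by a constant matrix. Hence $f$ is an immersion, and $E=\partial_1f(e_1)$ and $\tau(f)$ are independent vectors of $\Lambda_f$.

For properness, let $f_j\in\mathcal V_m$ be such that $\tau(f_j)\to v\notin\mathbb CE$, and use (2.3). The limit $g$ is a reparametrization of a member of $\mathcal V_m$, so it is an immersion. As $\tau(f_j)=(dg_j)_{a_je_1}(a_je_2)$, the vectors $a_je_2$ converge to some $u_2$ with $dg_{u_1}(u_2)=v$. Since $dg_{u_1}(u_1)=E$, the vectors $u_1,u_2$ are independent, and $f_j$ converges. ∎

### 3.3. The projective space through a general point

**Lemma 3.5.** *There is a vector $w\in T_mM\setminus\mathbb CE$ which lies in every $\Lambda_f$ and has at most one preimage under $\tau$.*

*Proof.* Near $m$ the closed form $\sigma$ has constant rank, so its kernel is a foliation of codimension at least two. We can therefore choose a holomorphic function $h$ near $m$, constant on the leaves, whose Hamiltonian vector field $\xi$ satisfies $w:=\xi(m)\notin\mathbb CE$. Here $\xi$ is defined by $\iota_\xi\omega=dh$. By Lemma 3.4, $\omega(w,\cdot)=dh_m$ vanishes on $\Lambda_f$. As $\Lambda_f$ is Lagrangian, $w\in\Lambda_f$.

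Suppose that $\tau(f)=w$. Let $F$ be the family parametrized by a smooth neighborhood $S$ of $f$ in $\mathcal V$, and work near $(f,e_1)$, where $F$ is a submersion. Lemma 3.1 gives $\iota_{\partial_i}F^*\sigma=0$, so $dF(\partial_i)\in\ker\sigma$, and $h\circ F$ does not depend on $z$. By Lemma 3.2(1), the one-form
$$F^*dh-\iota_{\partial_2}F^*\omega=d(h\circ F)-\alpha_2$$
is then pulled back from $S$. It vanishes at $(f,e_1)$ because $\tau(f)=w$, so it vanishes at $(f,z)$ for all $z$ near $e_1$. Since $F$ is a submersion, this says that $\partial_2f(z)=\xi(f(z))$. Thus $t\mapsto f(1,t)$ is, for small $t$, the integral curve of $\xi$ through $m$. This determines $f$. ∎

**Proposition 3.6.** *There is a map $\phi\in\mathcal H_{n+1}$ with $\phi(e_1)=m$. It is unique up to composition with an element of $GL_{n+1}$ fixing $e_1$.*

*Proof.* We first show that $\tau(\mathcal V_m)$ lies in a single Lagrangian subspace. Since $w-\tau(f)\in\Lambda_f$ for all $f$, there is a vector field $\eta$ on $\mathcal V_m$ with $d\tau(\eta_f)=w-\tau(f)$. Along its real integral curve $f_t$ starting at $f$ we have
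$$\tau(f_t)=w+e^{-t}\bigl(\tau(f)-w\bigr),\qquad\text{and hence}\qquad w-\tau(f)\in\Lambda_{f_t}.$$

Assume that $\tau(f)\notin\mathbb CE+\mathbb Rw$. This holds for a dense set of $f$, because $\tau$ is an immersion and $\mathcal V_m$ has real dimension at least four. Then the segment from $\tau(f)$ to $w$ avoids $\mathbb CE$. By properness, $f_t$ exists for all $t\geq0$ and accumulates, as $t\to\infty$, at a line $f_\infty$ with $\tau(f_\infty)=w$. By Lemma 3.5, $f_\infty$ does not depend on $f$. Put $\Lambda=\Lambda_{f_\infty}$. In the limit we get $w-\tau(f)\in\Lambda$, so $\tau(f)\in\Lambda$. By density this holds for all $f\in\mathcal V_m$.

Now $\tau\colon\mathcal V_m\to\Lambda\setminus\mathbb CE$ is a proper local isomorphism to a connected manifold, and $w$ has exactly one preimage. So it is an isomorphism. Denote its inverse by $u\mapsto f_u$ and set $\phi(u)=f_u(e_2)$. For $b\neq0$, the line $z\mapsto f_u(z_1+az_2,bz_2)$ belongs to $\mathcal V_m$ and has tangent vector $aE+bu$. Therefore
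$$\phi(aE+bu)=f_u(a,b).\tag{3.1}$$

Let $u$ range over the unit sphere of a complement of $\mathbb CE$ in $\Lambda$, which is compact. Then (3.1) shows that $\phi$ extends continuously to $\Lambda\setminus0$ by $\phi(aE)=am$. The extension is holomorphic by Riemann's theorem. By (3.1) it is homogeneous of degree one and sends lines to the class $\beta$. Identifying $(\Lambda,E)$ with $(\mathbb C^{n+1},e_1)$, we obtain the required element of $\mathcal H_{n+1}$.

Finally, let $g\in\mathcal H_{n+1}$ with $g(e_1)=m$, and put $\ell=dg_{e_1}$, so that $\ell(e_1)=E$. For $z\notin\mathbb Ce_1$, the line $(a,b)\mapsto g(ae_1+bz)$ belongs to $\mathcal V_m$ and has tangent vector $\ell(z)$. Hence $\ell(z)\in\Lambda\setminus\mathbb CE$ and $g(z)=\phi(\ell(z))$. So $\ell\colon\mathbb C^{n+1}\to\Lambda$ is an isomorphism and $g=\phi\circ\ell$. ∎

## 4. Proof of Theorem 1.1

Put $\mathcal H=\mathcal H_{n+1}$ and $G=GL_{n+1}$. For $g\in\mathcal H$ we have $\bar g^*L\cong\mathcal O(1)$, so $\bar g$ is finite. It has degree one onto its image because $(\bar g^*L)^n=1$. Thus $\bar g$ is the normalization of its image. It follows that $G$ acts freely on $\mathcal H$, and that the orbit of $g$ is determined by $\bar g(\mathbb P^n)$.

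A free and proper holomorphic action of a complex Lie group on a reduced complex space has a complex space as quotient, and the quotient map is a principal bundle [Hol63]. (Local slices are cut out by holomorphic functions that restrict to coordinates on the orbit.) By Proposition 2.1, $W=\mathcal H/G$ is therefore a compact complex space.

Let $N=\mathcal H\times_G\mathbb C^{n+1}$ be the associated vector bundle on $W$, let $N^\times$ be the complement of its zero section, and let
$$q\colon U=N^\times/\mathbb C^*\longrightarrow W$$
be the corresponding $\mathbb P^n$-bundle. The evaluation $[g,z]\mapsto g(z)$ is a $\mathbb C^*$-equivariant map $\hat p\colon N^\times\to M$, and it induces $p\colon U\to X$. By Proposition 3.6, every point of $\pi(M^\circ)$ has exactly one preimage under $p$.

**Lemma 4.1.** *The map $p$ is finite.*

*Proof.* As $U$ is compact, it suffices to exclude a non-constant holomorphic disc in a fiber of $p$. After shrinking, such a disc lifts to $s\mapsto[g_s,e_1]$, where $g_s$ is a holomorphic family in $\mathcal H$ with $g_s(e_1)$ constant.

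By Lemma 3.2(2), the map $F(s,z)=g_s(z)$ has rank at most $n+1$. For general $z$, the map $g_0$ already has rank $n+1$ at $z$. By the constant rank theorem, for small $s$ the images of $g_s$ and $g_0$ share an open piece of an $(n+1)$-dimensional manifold. Hence the irreducible varieties $\bar g_s(\mathbb P^n)$ and $\bar g_0(\mathbb P^n)$ coincide, and $g_s$ lies in the orbit of $g_0$. The disc thus lies in one fiber of $q$. On that fiber $p$ is the finite map $\bar g_0$, a contradiction. ∎

*Proof of Theorem 1.1.* Since $M^\circ$ has positive measure, $\pi(M^\circ)$ lies in no proper analytic subset of $X$. So there is an irreducible component $Y$ of $W$ such that $p\colon q^{-1}(Y)\to X$ is surjective. This map is finite by Lemma 4.1. It has degree one, because $\pi(M^\circ)$ is not contained in its branch locus. As $X$ is normal, it is an isomorphism.

Hence $q\colon X\to Y$ is a locally trivial $\mathbb P^n$-bundle, $Y$ is a compact manifold of dimension $n+1$, and $\hat p\colon N^\times|_Y\to M$ is an isomorphism. The fiber integral $q_*(\kappa^{n+1})$ is a closed and strictly positive $(1,1)$-form, so $Y$ is Kähler.

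A local section of $\mathcal H\to W$ over an open set $S\subset Y$ trivializes $N$, and in this trivialization $\hat p$ is a family $F$ as in §3.1. By Lemma 3.2(1),
$$\hat p^*\lambda=\sum_{i=1}^{n+1}z_i\alpha_i.$$
In other words, $\hat p^*\lambda$ is the pull-back of the Liouville form of $T^*Y$ under a map of vector bundles $N|_Y\to T^*Y$, given locally by $z\mapsto\sum z_i\alpha_i$. The forms $\alpha_i=\iota_{\partial_i}\hat p^*\omega$ are everywhere independent, since $\hat p^*\omega$ is non-degenerate. This bundle map is therefore an isomorphism.

We have identified $M$, equivariantly, with the complement of the zero section in $T^*Y$, and $\lambda$ with the Liouville form. Dividing by $\mathbb C^*$ gives an isomorphism of contact manifolds $(X,L)\cong(\mathbb PT_Y,\mathcal O_{\mathbb PT_Y}(1))$. ∎
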